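\documentclass[11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[sc]{mathpazo}
\usepackage{mathtools,amssymb,amsthm,paralist}
\setdefaultenum{\upshape (i)}{}{}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\lk}{\mathfrak k}
\newcommand{\ld}{\mathfrak d}
\newcommand{\ls}{\mathfrak s}
\newcommand{\lt}{\mathfrak t}
\newcommand{\lz}{\mathfrak z}
\newcommand{\bR}{\mathbb R}
\newcommand{\Pg}[1][\g]{\mathcal P_{#1}}
\newcommand{\dP}{d_{\mathcal P}}
\newcommand{\Car}{\mathcal C}
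\newcommand{\Nul}{\mathcal N}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\img}{im}
\DeclareMathOperator{\hor}{hor}

\begin{document}

\begin{center}
  \LARGE\bfseries Sharp criteria for multi-moment maps
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  We determine when a Lie group action preserving a closed form admits
  a multi-moment map, and how many such maps there are.  We then
  characterise the groups for which these maps exist on every
  manifold, and those for which they exist on every manifold with
  $b_1=0$.  On compact manifolds with $b_1=0$ they are shown to exist
  for all groups.  For three-forms, existence for all actions is
  equivalent to the vanishing of $b_2(\g)$ together with surjectivity
  of the Koszul map, and uniqueness is then equivalent to its
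  injectivity.  Neither property is decided by $b_2(\g)$ and
  $b_3(\g)$.  We construct a solvable group with $b_3(\g)=1$ whose
  multi-moment maps always exist and are unique, and a $(2,3)$-trivial
  group whose multi-moment maps are never unique.  The latter corrects
  the original uniqueness theorem.
\end{abstract}

\begin{small}
  \tableofcontents
\end{small}

\section{Introduction}
\label{sec:intro}

In symplectic geometry the existence of a moment map can often be
decided by looking at the symmetry group alone.  Every symplectic
action of a connected Lie group $G$ has an equivariant moment map
precisely when the Lie algebra $\g$ has $b_1(\g)=0=b_2(\g)$, and the
map is then unique.  The purpose of this paper is to find the
corresponding statement for closed forms of higher degree.

The maps we consider were introduced by Madsen and Swann, first for
three-forms \cite{MS12} and then in general \cite{MS13}.  If $G$ acts
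on $M$ preserving a closed $r$-form $c$, a \emph{multi-moment map} is
an equivariant map from $M$ to the dual of the Lie kernel
$\Pg\subset\Lambda^{r-1}\g$ whose derivative is given by contraction
with $c$.  Those papers prove two existence theorems.  The topological
one assumes $b_1(M)=0$, and that either $G$ is compact or $M$ is
compact with an invariant volume form.  The algebraic one assumes that
$\g$ is $(r-1,r)$-trivial, meaning $b_{r-1}(\g)=0=b_r(\g)$.

Further sufficient conditions have been found since.  Ryvkin and
Wurzbacher \cite{RW} showed that a multi-moment map exists when two of
the obstructions to a homotopy moment map \cite{CFRZ} vanish.  Herman
\cite{Herman} placed the obstruction to equivariance in
$H^1(\g,\Pg^*)$ and obtained existence and uniqueness when
$H^0(\g,\Pg^*)=0=H^1(\g,\Pg^*)$; see also \cite{MR}.  None of these
conditions is necessary.

We will show that multi-moment maps exist for all actions of $G$ if and
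only if $b_{r-1}(\g)=0$ and the natural map
\begin{equation*}
  (\Lambda^r\g^*)^{\g}\longrightarrow H^r(\g)
\end{equation*}
is surjective, and that they are then unique if and only if this map is
an isomorphism (Theorem~\ref{thm:algebraic}).  The conditions remain
necessary if one admits only free actions and non-degenerate forms.
The topological theorem has a sharp version too.  We identify the
groups that have multi-moment maps on all manifolds with $b_1(M)=0$
(Theorem~\ref{thm:simply}).  When $M$ is also compact, we find that
every group does, with no need for a volume form
(Theorem~\ref{thm:topological}).  These results are derived from a
criterion for a single action, Theorem~\ref{thm:criterion}.

For three-forms the criterion involves a classical object, the Koszul
map \cite{Koszul,NW,Cornulier}.  This sends an invariant symmetric
bilinear form $B$ on $\g$ to the class of $B([\cdot,\cdot],\cdot)$ in
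$H^3(\g)$.  Its image consists of exactly those classes that do not
obstruct multi-moment maps.

One might hope for an answer in terms of Betti numbers, and for a large
class of graded algebras there is one: $b_2(\g)=0$ and
$b_3(\g)=b_3(\ls)$, where $\ls$ is a Levi factor.  In general this
fails.  We construct a solvable algebra with $b_3(\g)=1$ for which
multi-moment maps always exist and are unique.  We also construct a
twelve-dimensional $(2,3)$-trivial algebra for which they are never
unique.  Thus the uniqueness assertions of \cite[Theorem~3.5]{MS12} and
\cite[Theorem~3.14]{MS13} need an extra hypothesis, which we supply.
Their existence assertions are unaffected.

Section~\ref{sec:definitions} fixes conventions and introduces the
Cartan forms of a Lie algebra.  The results valid in all degrees are
proved in section~\ref{sec:existence}, and section~\ref{sec:koszul}
specialises them to three-forms.  The final section contains the
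examples.  Statement numbers in references are those of the arXiv
versions.

\section{Definitions and invariants}
\label{sec:definitions}

Manifolds and Lie groups are assumed connected, and $r\geqslant2$.  As
in \cite{MS13}, a \emph{closed geometry of degree $r$} is a manifold
$M$ with a closed $r$-form $c$; for $r=3$ it is called a \emph{strong
geometry}.  It is \emph{$(r-1)$-plectic} if $W\hook c\ne0$ for each
non-zero tangent vector $W$.  A \emph{symmetry group} is a Lie group
$G$ acting on $M$ and preserving $c$.

We use the same letter for $X\in\g$ and for the vector field
$m\mapsto\frac d{dt}\exp(-tX)\cdot m|_{t=0}$, so that brackets are
preserved.  For $q=X_1\wedge\dots\wedge X_k$ we put
$q\hook c=c(X_1,\dots,X_k,\cdot\,)$ and
\begin{equation*}
  L(q)=\sum_{i<j}(-1)^{i+j-1}[X_i,X_j]\wedge X_1\wedge\dots
  \widehat{X_i}\dots\widehat{X_j}\dots\wedge X_k .
\end{equation*}
The complex $(\Lambda^*\g,L)$ computes $H_*(\g)$, and the differential
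on $\Lambda^*\g^*$ is $d\gamma=-\gamma\circ L$.  We have
\begin{equation}
  \label{eq:L}
  L(X\wedge q)=\ad_Xq-X\wedge L(q).
\end{equation}
Induction on $k$, using \eqref{eq:L} and Cartan's formula, gives
\begin{equation}
  \label{eq:cartan}
  d(q\hook c)=(-1)^{k-1}L(q)\hook c\qquad\text{for $q\in\Lambda^k\g$},
\end{equation}
cf.~\cite[Lemma~3.4]{MS13}.

\begin{definition}[\cite{MS12,MS13}]
  The \emph{Lie kernel} is
  $\Pg=\ker(L\colon\Lambda^{r-1}\g\to\Lambda^{r-2}\g)$.  A
  \emph{multi-moment map} is an equivariant map $\nu\colon M\to\Pg^*$
  whose components $\nu_p=\inp\nu p$ satisfy
  \begin{equation}
    \label{eq:moment}
    d\nu_p=p\hook c\qquad\text{for all $p\in\Pg$}.
  \end{equation}
\end{definition}

As $G$ is connected, equivariance is the same as
$X\nu_p=\nu_{\ad_Xp}$ for all $X\in\g$ and $p\in\Pg$.  Note that an
element of $\Lambda^{r-1}\g^*$ is exact if and only if it vanishes on
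$\Pg$.  We will also need the map
\begin{equation*}
  \dP\colon\Pg^*\to\Lambda^r\g^*,\qquad
  \inp{\dP\beta}q=-\inp\beta{L(q)}.
\end{equation*}
Its image is the space of exact $r$-forms, and its kernel has dimension
$b_{r-1}(\g)$.

An action has two basic invariants.  By \eqref{eq:cartan}, the one-form
$p\hook c$ is closed for $p\in\Pg$ and exact for $p\in\img L$.  This
gives the \emph{period map}
\begin{equation*}
  \Pi\colon H_{r-1}(\g)\to H^1(M),\qquad \Pi[p]=[p\hook c].
\end{equation*}
Next define $\Psi\colon M\to\Lambda^r\g^*$ by
$\inp\Psi q=(-1)^{r-1}c(q)$.  Then
\begin{equation}
  \label{eq:Psi}
  d\inp\Psi q=L(q)\hook c
  \quad\text{and}\quad
  \inp\Psi{X\wedge p}=(p\hook c)(X)
\end{equation}
for $q\in\Lambda^r\g$ and $p\in\Lambda^{r-1}\g$.  The case $k=r+1$ of
\eqref{eq:cartan} says that each $\Psi(m)$ is closed.  By
\eqref{eq:Psi} its value on a cycle does not depend on $m$, so there is
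a well-defined \emph{orbit class}
\begin{equation*}
  o(c)=[\Psi(m)]\in H^r(\g).
\end{equation*}
Up to sign, $\Pi$ and $o(c)$ are the classes $h_{r-1}$ and $h_r$ of
\cite{RW}; the second also appears in \cite{CFRZ}.

The remaining ingredient depends only on the Lie algebra.

\begin{definition}
  A \emph{Cartan form} is a closed form $\gamma\in\Lambda^r\g^*$ such
  that $X\hook\gamma$ is exact for every $X\in\g$, or equivalently such
  that $\gamma$ vanishes on $\g\wedge\Pg$.  We write $\Car^r(\g)$ for
  the space of Cartan forms and
  \begin{equation*}
    \kappa\colon\Car^r(\g)\to H^r(\g)
  \end{equation*}
  for the map taking a form to its cohomology class.
\end{definition}

\begin{lemma}
  \label{lem:invariant}
  Cartan forms are $\g$-invariant.  If $b_{r-1}(\g)=0$, then
  $\Car^r(\g)=(\Lambda^r\g^*)^{\g}$.
\end{lemma}

\begin{proof}
  The first claim follows from
  $X\cdot\gamma=d(X\hook\gamma)+X\hook d\gamma$.  Koszul's formula
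  $2d\gamma=\sum_ie^i\wedge(e_i\cdot\gamma)$, for dual bases $(e_i)$
  and $(e^i)$, shows that an invariant form $\gamma$ is closed.  Each
  $X\hook\gamma$ is then closed too, and so is exact when
  $b_{r-1}(\g)=0$.
\end{proof}

\section{Existence and uniqueness}
\label{sec:existence}

We begin with a single action.

\begin{theorem}
  \label{thm:criterion}
  Let $(M,c)$ be a closed geometry of degree $r$ with symmetry group
  $G$.  There is a multi-moment map if and only if
  \begin{equation*}
    \Pi=0\quad\text{and}\quad o(c)\in\img\kappa .
  \end{equation*}
  In this case the multi-moment maps form an affine space of dimension
  $b_{r-1}(\g)+\dim\ker\kappa$.
\end{theorem}

\begin{proof}
  Equation \eqref{eq:moment} has a solution $\nu\colon M\to\Pg^*$
  exactly when $\Pi=0$, and the other solutions are $\nu+\beta$ with
  $\beta\in\Pg^*$ constant.  Given a solution, put
  \begin{equation}
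    \label{eq:gamma-nu}
    \gamma_\nu=\Psi+\dP\nu .
  \end{equation}
  For $q\in\Lambda^r\g$, equations \eqref{eq:moment} and \eqref{eq:Psi}
  give $d\inp{\gamma_\nu}q=L(q)\hook c-d\nu_{L(q)}=0$.  Thus
  $\gamma_\nu$ is a constant element of $\Lambda^r\g^*$, and it
  represents $o(c)$.  For $p\in\Pg$, equations \eqref{eq:L} and
  \eqref{eq:Psi} give
  \begin{equation*}
    \inp{\gamma_\nu}{X\wedge p}=X\nu_p-\nu_{\ad_Xp}.
  \end{equation*}
  So $\nu$ is equivariant if and only if $\gamma_\nu$ is a Cartan form.

  Now $\gamma_{\nu+\beta}=\gamma_\nu+\dP\beta$ runs through all
  representatives of $o(c)$ as $\beta$ varies.  This proves the
  existence criterion.  If $\nu$ is a multi-moment map, then
  $\nu+\beta$ is one precisely when $\dP\beta$ lies in $\ker\kappa$.
  Since $\ker\kappa\subset\img\dP$ and $\dim\ker\dP=b_{r-1}(\g)$, these
  $\beta$ form a space of the stated dimension.
\end{proof}

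\begin{remark}
  \label{rem:gap}
  When $\g$ is $(r-1,r)$-trivial, the map constructed in
  \cite{MS12,MS13} is the unique one with $\gamma_\nu=0$.  The
  uniqueness assertions there rest on every multi-moment map satisfying
  this equation.  In fact, for a given action, every Cartan form in the
  class $o(c)$ occurs as some $\gamma_\nu$.  We also note that
  $X\mapsto(X\hook\gamma_\nu)|_{\Pg}$ is the equivariance cocycle of
  \cite{Herman}, and that the sufficient condition of \cite{RW} is the
  case $o(c)=0$.
\end{remark}

The condition on $o(c)$ is automatic under weak compactness
assumptions.  The averaging arguments of \cite[Theorem~3.1]{MS12} may
be replaced by a fixed point argument.

\begin{theorem}
  \label{thm:topological}
  Let $(M,c)$ be a closed geometry with symmetry group $G$.  Suppose
  that $b_1(M)=0$, or merely that $\Pi=0$.  Then there is a
  multi-moment map provided that either
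  \begin{compactenum}
  \item some orbit of $G$ has compact closure, or
  \item $G$ preserves a Borel probability measure on $M$.
  \end{compactenum}
  In particular, for $M$ compact a multi-moment map exists if and only
  if $\Pi=0$.
\end{theorem}

\begin{proof}
  Choose a solution $\nu$ of \eqref{eq:moment}.  For $g\in G$ the map
  $m\mapsto\nu(g\cdot m)-g\cdot\nu(m)$ has zero derivative, so it is a
  constant $\sigma(g)$.  Hence $\nu$ is equivariant for the affine
  action $\beta\mapsto g\cdot\beta+\sigma(g)$ on $\Pg^*$.  If $\beta_0$
  is a fixed point of this action, then $\nu-\beta_0$ is a multi-moment
  map.  It suffices to find a non-empty compact convex set
  $K\subset\Pg^*$ that is invariant under the affine action, because
  the centroid of $K$, taken in its affine span, is then fixed.

  In case (i), let $K$ be the convex hull of the image of the orbit
  closure.  In case (ii), we argue as for Rado's centre point theorem
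  \cite{Rado}.  Push the measure forward by $\nu$, put $n=\dim\Pg$, and
  consider all closed convex sets of measure greater than $n/(n+1)$.
  This family is invariant and contains a large closed ball.  Any $n+1$
  of its members meet, since their complements have total measure less
  than one.  By Helly's theorem the intersection $K$ of the whole
  family is non-empty, and it is compact, convex and invariant.
\end{proof}

To obtain conditions that are necessary for a group, we have to produce
enough actions.  The next result allows us to ignore non-degeneracy
while doing so.  It uses the multi-phase space of \cite{MS13}.

\begin{lemma}
  \label{lem:plectic}
  Let $(N,c)$ be a closed geometry of degree $r$ with symmetry group
  $G$ and $\dim N\geqslant r-1$.  Then $M=\Lambda^{r-1}T^*N$ carries an
  invariant $(r-1)$-plectic form with the same orbit class and, under
  $H^1(M)\cong H^1(N)$, the same period map.
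\end{lemma}

\begin{proof}
  Let $\pi\colon M\to N$ be the projection and let $b$ be the
  tautological $(r-1)$-form.  Put $c'=\pi^*c+db$.  A vertical vector
  $\eta\in\Lambda^{r-1}T_x^*N$ has $\eta\hook c'=\pi^*\eta$, which is
  non-zero for $\eta\ne0$.  If $W$ is not vertical, choose $\eta$ with
  $\pi_*W\hook\eta\ne0$; then $c'(\eta,W,\cdot\,)\ne0$.  So $c'$ is
  $(r-1)$-plectic.  The zero section is an equivariant homotopy
  equivalence that pulls $c'$ back to $c$, and the remaining claims
  follow.
\end{proof}

\begin{theorem}
  \label{thm:algebraic}
  For a Lie group $G$ and $r\geqslant2$, the following are equivalent:
  \begin{compactenum}
  \item every closed geometry of degree $r$ with symmetry group $G$ has
    a multi-moment map;
  \item every $(r-1)$-plectic geometry on which $G$ acts freely by
    symmetries has a multi-moment map;
  \item $b_{r-1}(\g)=0$ and the map $(\Lambda^r\g^*)^{\g}\to H^r(\g)$
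    is surjective.
  \end{compactenum}
  When these hold, the multi-moment map of any given action is unique
  if and only if $(\Lambda^r\g^*)^{\g}\to H^r(\g)$ is an isomorphism.
\end{theorem}

\begin{proof}
  If (iii) holds, then $\Pi=0$ for every action, and $\kappa$ is the
  stated map by Lemma~\ref{lem:invariant}.  So
  Theorem~\ref{thm:criterion} gives (i) and the final assertion.
  Clearly (i) implies (ii).

  Assume (ii), and regard elements of $\Lambda^*\g^*$ as left-invariant
  forms on $G$.  If $b_{r-1}(\g)\ne0$, there are a closed
  $\omega\in\Lambda^{r-1}\g^*$ and a $p\in\Pg$ with $\omega(p)\ne0$.
  Let $G$ act by left translation on $G\times S^1$, with
  $c=\omega\wedge ds$.  On $\{e\}\times S^1$ the form $p\hook c$
  restricts to $\pm\omega(p)\,ds$, so $\Pi\ne0$.  By
  Lemma~\ref{lem:plectic} this contradicts (ii).  Similarly, a closed
  $\psi\in\Lambda^r\g^*$ defines a closed geometry on $G$ with orbit
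  class $-[\psi]$.  Lemma~\ref{lem:plectic} and
  Theorem~\ref{thm:criterion} then show that $[\psi]\in\img\kappa$, so
  $[\psi]$ has an invariant representative.
\end{proof}

In this proof the topology of $G$ played no part.  It does enter once
we require $b_1(M)=0$.  Let $T$ be a maximal torus of a maximal compact
subgroup of $G$, with Lie algebra $\lt$, and recall that
$\pi_1(T)\to\pi_1(G)$ is surjective.  Averaging shows that the
$T$-invariant elements of $\Lambda^*\g^*$ compute $H^*(\g)$.  On these
forms contraction with $Z\in\lt$ anticommutes with $d$, so it acts on
cohomology.  We put
\begin{equation*}
  \Nul^r(G)=\{\,x\in H^r(\g): Z\hook x=0\text{ for all }Z\in\lt\,\}.
\end{equation*}

\begin{proposition}
  \label{prop:realise}
  If $G$ is a symmetry group of $(M,c)$ and $b_1(M)=0$, then
  $o(c)\in\Nul^r(G)$.  Conversely, each element of $\Nul^r(G)$ is the
  orbit class of a free action on a simply-connected closed geometry.
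\end{proposition}

\begin{proof}
  Suppose $b_1(M)=0$, and let $\psi$ be the average of $\Psi(m)$ over
  $T$.  Take $Z\in\lt$ and $p\in\Pg$, and let $\bar p$ be the average
  of $p$.  Then
  \begin{equation*}
    \inp{Z\hook\psi}p=\inp{\Psi(m)}{Z\wedge\bar p}
    =(\bar p\hook c)(Z)_m .
  \end{equation*}
  The form $\bar p\hook c$ is exact and $T$-invariant.  It therefore
  has a $T$-invariant primitive, and so vanishes on $Z$.  Thus
  $Z\hook\psi$ vanishes on $\Pg$ and is exact.

  For the converse, let $\ell=\dim T$ and let $\Sigma$ be $\bR^3$ with
  $\ell$ points removed.  This is homotopy equivalent to a wedge of
  $\ell$ two-spheres, so there is a principal $T$-bundle $E\to\Sigma$
  whose boundary map $\pi_2(\Sigma)\to\pi_1(T)$ is onto.  Let $T$ act
  diagonally on the right of $G\times E$, and put $M=(G\times E)/T$.
  Left translation makes $M$ a principal $G$-bundle over $\Sigma$ for
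  which $\pi_2(\Sigma)\to\pi_1(G)$ is onto.  Hence $M$ is
  simply-connected.

  Choose a basis $(Z_i)$ of $\lt$ and a connection
  $\sum_i\vartheta_iZ_i$ on $E$.  The curvature forms
  $F_i=d\vartheta_i$ are pulled back from $\Sigma$, so
  $F_i\wedge F_j=0$ for dimensional reasons.  Write $\iota_i$ for
  contraction with the vector field on $G\times E$ given by $Z_i$.  As
  in the Cartan model \cite{GS}, the operator
  $\hor=\prod_i(1-\vartheta_i\wedge\iota_i)$ takes $T$-invariant forms
  $\alpha$ to basic forms, and satisfies
  \begin{equation}
    \label{eq:hor}
    d\hor\alpha=\hor d\alpha-\sum_iF_i\wedge\hor\iota_i\alpha .
  \end{equation}
  Indeed, on invariant forms the commutator of $d$ with the $i$th
  factor is $-F_i\wedge\iota_i$.  This commutes with the other factors
  and is unchanged by the $i$th.

  A class in $\Nul^r(G)$ has a $T$-invariant representative $\psi$ with
  $Z_i\hook\psi=d\eta_i$ for some $T$-invariant
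  $\eta_i\in\Lambda^{r-2}\g^*$.  Regard these as left-invariant forms
  on $G$, and put
  \begin{equation*}
    c=\hor\psi+\sum_iF_i\wedge\hor\eta_i .
  \end{equation*}
  This descends to a $G$-invariant form on $M$.  By \eqref{eq:hor},
  \begin{equation*}
    dc=\sum_iF_i\wedge\hor(d\eta_i-Z_i\hook\psi)
    -\sum_{i,j}F_i\wedge F_j\wedge\hor\iota_j\eta_i=0 .
  \end{equation*}
  The pull-back of $c$ to $G\times\{\mathrm{pt}\}$ is $\psi$, so $-c$
  has orbit class $[\psi]$.
\end{proof}

\begin{theorem}
  \label{thm:simply}
  For a Lie group $G$ and $r\geqslant2$, the following are equivalent:
  \begin{compactenum}
  \item every closed geometry of degree $r$ with $b_1(M)=0$ and
    symmetry group $G$ has a multi-moment map;
  \item every simply-connected $(r-1)$-plectic geometry on which $G$
    acts freely by symmetries has a multi-moment map;
  \item $\Nul^r(G)\subset\img\kappa$.
  \end{compactenum}
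\end{theorem}

\begin{proof}
  The first part of Proposition~\ref{prop:realise} and
  Theorem~\ref{thm:criterion} show that (iii) implies (i), and (i)
  implies (ii) trivially.  By the second part and
  Lemma~\ref{lem:plectic}, each non-zero element of $\Nul^r(G)$ is the
  orbit class of a geometry as in (ii).  So (ii) implies (iii), again
  by Theorem~\ref{thm:criterion}.
\end{proof}

\section{Strong geometries and the Koszul map}
\label{sec:koszul}

From now on $r=3$, and we write $\g'=[\g,\g]$.  An invariant symmetric
bilinear form $B$ on $\g$ defines an invariant three-form
\begin{equation*}
  \gamma_B(X,Y,Z)=B([X,Y],Z),
\end{equation*}
which is zero exactly when $B(\g',\g)=0$.  The map
$B\mapsto[\gamma_B]\in H^3(\g)$ is the \emph{Koszul map}.  For
$b_1(\g)=0=b_2(\g)$, Koszul \cite[\S11]{Koszul} showed that every
invariant three-form is some $\gamma_B$.  The following variant needs
no hypothesis on $\g$.

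\begin{lemma}
  \label{lem:koszul}
  The elements of $\Car^3(\g)$ are precisely the forms $\gamma_B$.
\end{lemma}

\begin{proof}
  The form $\gamma_B$ is invariant, hence closed, and
  $\gamma_B(X\wedge u)=B(X,L(u))$ vanishes for $u\in\Pg$.

  Conversely, for $\gamma\in\Car^3(\g)$ the formula
  $b(X,L(u))=\gamma(X\wedge u)$ defines a bilinear map
  $b\colon\g\times\g'\to\bR$.  Invariance of $\gamma$ gives
  \begin{equation*}
    \begin{split}
      b([X,Y],[Z,W])&=\gamma([X,Y],Z,W)
      =-\gamma(Y\wedge\ad_X(Z\wedge W))\\
      &=-b(Y,[X,[Z,W]])=\gamma([Z,W],X,Y)=b([Z,W],[X,Y]).
    \end{split}
  \end{equation*}
  So $b$ is symmetric on $\g'\times\g'$, and it extends to a symmetric
  form $B$ on $\g$.  Now $B([X,Y],Z)=\gamma(X,Y,Z)$ is alternating,
  which says that $B$ is invariant.
\end{proof}

Theorems~\ref{thm:criterion} and~\ref{thm:algebraic} therefore take the
following form.

\begin{theorem}
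  \label{thm:strong}
  A strong geometry with symmetry group $G$ has a multi-moment map if
  and only if $\Pi=0$ and $o(c)$ lies in the image of the Koszul map.
  Such a map exists for all strong geometries with symmetry group $G$
  if and only if $b_2(\g)=0$ and the Koszul map is surjective.  A
  multi-moment map is unique if and only if $b_2(\g)=0$ and no non-zero
  form $\gamma_B$ is exact. \qed
\end{theorem}

Let us call $G$, or $\g$, \emph{unobstructed} if $b_2(\g)=0$ and the
Koszul map is surjective.  For many algebras this can be read off from
Betti numbers.  The second part of the next result rests on Cornulier's
theorem that the Koszul map is concentrated in degree zero for any
grading \cite[Theorem~1.1]{Cornulier}; we include the short argument.

\begin{proposition}
  \label{prop:betti}
  Let $\ls$ be a Levi factor of $\g$.
  \begin{compactenum}
  \item If $b_2(\g)=0$ and $b_3(\g)=b_3(\ls)$, then $\g$ is
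    unobstructed.
  \item The converse holds if $\g$ has a grading
    $\g=\g_0+\g_1+\dots+\g_k$ with $\g_0$ reductive.
  \end{compactenum}
\end{proposition}

\begin{proof}
  The projection $\g\to\ls$ splits, so it embeds $H^3(\ls)$ in
  $H^3(\g)$.  Every class in $H^3(\ls)$ has an invariant representative
  \cite{CE}, and such forms pull back to invariant forms.  Thus (i)
  follows from Theorem~\ref{thm:algebraic}.

  For (ii), let $D$ be the derivation equal to $j$ on $\g_j$.  Given
  $B$, the two-form $\omega(X,Y)=B(DX,Y)-B(X,DY)$ satisfies
  \begin{equation*}
    -d\omega(X,Y,Z)
    =\gamma_B(DX,Y,Z)+\gamma_B(X,DY,Z)+\gamma_B(X,Y,DZ).
  \end{equation*}
  So $D$ annihilates $[\gamma_B]$.  The kernel of $D$ on $H^*(\g)$ is
  $H^*(\g_0)$.  If $\g$ is unobstructed, it follows that
  $H^3(\g)=H^3(\g_0)$ and $b_2(\g_0)=0$.  Now $\g_0\cong\lz\oplus\ls$
  with $\lz$ Abelian, and $b_2(\g_0)=0$ forces $\dim\lz\leqslant1$.
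  The K\"unneth formula gives $b_3(\g_0)=b_3(\ls)$.
\end{proof}

Recall that a non-zero $(2,3)$-trivial algebra is solvable, with $\g'$
of codimension one \cite[Theorem~4.1]{MS12}.  For these algebras there
is a simple condition that restores uniqueness.

\begin{proposition}
  \label{prop:invertible}
  Suppose $\g=\bR A+\g'$ is $(2,3)$-trivial and $\ad_A$ is invertible
  on $\g'$.  Then every strong geometry with symmetry group $G$ has
  exactly one multi-moment map.
\end{proposition}

\begin{proof}
  Let $B$ be invariant.  Since $\g'=[A,\g']$ and $B(A,[A,X])=0$, we
  have $B(A,\g')=0$.  Then $B([A,X],Y)=B(A,[X,Y])=0$ for all $X$ and
  $Y$, so $B(\g',\g)=0$.  Thus $\gamma_B=0$, and
  Theorem~\ref{thm:strong} applies.
\end{proof}

This covers the algebras of dimensions three and four listed in
\cite{MS12}, and those obtained there from positive gradings.

\section{Examples and counterexamples}
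\label{sec:examples}

\subsection{Some familiar groups}

\begin{example}
  Let $G=\bR^a\times T^b\times S$ with $S$ semi-simple, and let $\lz$
  be the centre of $\g$.  Then $H^3(\g)=\Lambda^3\lz^*\oplus H^3(\ls)$,
  the Koszul map has image $H^3(\ls)$, and
  $\Nul^3(G)=\Lambda^3(\bR^a)^*\oplus H^3(\ls)$.  So $G$ is
  unobstructed if and only if $a+b\leqslant1$.  It has multi-moment
  maps on all strong geometries with $b_1(M)=0$ if and only if
  $a\leqslant2$.
\end{example}

\begin{example}
  Suppose the grading in Proposition~\ref{prop:betti} is defined by an
  element of $\g_0$, and that $\g_0$ has one-dimensional centre.  Then
  $H^*(\g)=H^*(\g_0)$, so $\g$ is unobstructed.  This applies to
  $\mathfrak{gl}(n,\bR)\ltimes\bR^n$ and to the maximal parabolic
  subalgebras of split semi-simple algebras.
\end{example}

\begin{example}
  Let $\h=\bR A\ltimes\bR^3$, where $A$ has eigenvalues $1,-2,5$ on
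  $e_1,e_2,e_3$.  No sum of distinct eigenvalues is zero, so $\h$ is
  $(2,3)$-trivial.  Thus $\g=\h\oplus\mathfrak{su}(2)$ is unobstructed,
  by Proposition~\ref{prop:betti}.  However, $b_3(\g)=1$, and
  $H^1(\g,\Pg^*)\ne0$.  To see the latter, note that
  $\Pg[\h]=\Lambda^2\bR^3$ is a direct summand of $\Pg$ on which
  $\bR^3$ acts trivially.  Sending $e_1$ to $e^1\wedge e^2$, and $A$,
  $e_2$, $e_3$ and $\mathfrak{su}(2)$ to zero, gives a cocycle that is
  not a coboundary.  So neither the algebraic criterion of \cite{MS12}
  nor that of \cite{Herman} applies to $\g$.
\end{example}

\begin{example}
  \label{ex:oscillator}
  The split oscillator algebra has non-zero brackets $[A,x]=x$,
  $[A,y]=-y$ and $[x,y]=z$.  Its Betti numbers are $b_1=1$, $b_2=0$ and
  $b_3=1$.  Giving $A,x,y,z$ the degrees $0,1,1,2$, we see from
  Proposition~\ref{prop:betti} that it is not unobstructed.  Moreover,
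  $\Pg=\g\wedge z$, whereas $[\g,\Pg]$ is spanned by $x\wedge z$ and
  $y\wedge z$.  So one may add any constant to the component
  $\nu_{A\wedge z}$ of a multi-moment map.  Thus $b_2(\g)=0$ does not
  imply uniqueness.
\end{example}

\subsection{Cotangent extensions}
\label{sec:cotangent}

The two remaining examples come from one construction.  Let
$\h=\ld\ltimes\n$, where $\n$ is nilpotent and $\ld$ is Abelian.  We
assume that $\ld$ acts diagonally on $\n$, with distinct non-zero
weights that span $\ld^*$.  A subscript $0$ will denote the part of
weight zero.

Let $\theta$ be a closed three-form on $\h$ with $\ld\hook\theta=0$.
The twisted cotangent algebra $T^*_\theta\h$ of \cite{Bordemann} is
$\h+\h^*$ with bracket
\begin{equation*}
  [X+\xi,Y+\eta]=[X,Y]+X\cdot\eta-Y\cdot\xi+\theta(X,Y,\cdot).
\end{equation*}
It carries the invariant symmetric form
$B(X+\xi,Y+\eta)=\xi(Y)+\eta(X)$, and the two-form
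$\omega(X+\xi,Y+\eta)=\xi(Y)-\eta(X)$.  On $(X,Y,Z)\in\h^3$ the forms
$\gamma_B$ and $d\omega$ take the values $\theta(X,Y,Z)$ and
$-3\theta(X,Y,Z)$.  On $(X,Y,\zeta)$, with $\zeta\in\h^*$, they take
the values $\zeta([X,Y])$ and $-\zeta([X,Y])$.  Both vanish when two
arguments lie in $\h^*$.  Hence
\begin{equation}
  \label{eq:class}
  \gamma_B+d\omega=-2\theta,
\end{equation}
cf.~\cite[Example~5.3]{NW}.

Choose $A\in\ld$ so that no non-zero integer combination of the weights
vanishes on $A$.  We consider the solvable subalgebra
\begin{equation*}
  \g=\bR A+\lk\subset T^*_\theta\h,\qquad\text{where $\lk=\n+\h^*$}.
\end{equation*}

\begin{lemma}
  \label{lem:cohomology}
  Suppose $H^1(\n)_0=0=H^2(\n)_0$ and
  \begin{equation}
    \label{eq:vanishing}
    H^i(\n,\Lambda^j\h)_0=0\qquad\text{for $j\geqslant1$,
      $i+j\leqslant3$}.
  \end{equation}
  Then $b_1(\g)=1$, $b_2(\g)=0$, and pull-back gives an isomorphism
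  $H^3(\n)_0\cong H^3(\g)$.
\end{lemma}

\begin{proof}
  The cohomology of $\g$ is computed by the forms annihilated by $A$,
  and these are the forms of weight zero.  It follows that
  $H^i(\g)\cong H^i(\lk)_0\oplus H^{i-1}(\lk)_0$.  We have
  $\Lambda^*\lk^*=\Lambda^*\n^*\otimes\Lambda^*\h$.  The differential
  is that of $\n$ with coefficients in $\Lambda^j\h$, plus a term
  involving $\theta$ that lowers $j$ by one.  So $\Lambda^*\n^*$ is a
  subcomplex, and the quotient is filtered by $j\geqslant1$.  By
  \eqref{eq:vanishing}, the quotient has no cohomology of weight zero
  in degrees up to three.  Therefore $H^i(\n)_0\cong H^i(\lk)_0$ for
  $i\leqslant3$.
\end{proof}

We now reduce \eqref{eq:vanishing} to a short list of checks.  Fix a
basis of weight vectors for $\n$, and let $e$ and $f$ denote basis
elements, of weights $\alpha$ and $\beta$.

\begin{lemma}
  \label{lem:checks}
  Condition \eqref{eq:vanishing} holds provided that:
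  \begin{compactenum}
  \item every diagonal derivation of $\n$ is given by an element of
    $\ld$;
  \item no two weights of $\n$ add to zero, and exactly
    $\dim\n-\dim\ld$ unordered pairs of distinct weights add to a
    weight of $\n$;
  \item $(\Lambda^3\h)_0$ has no non-zero $\n$-invariant element;
  \item if $(\cdot,\cdot)$ is a symmetric form on $\ld^*$, and
    $\rho\colon\n\to\Lambda^2\n$ is a linear map of weight zero with
    \begin{equation}
      \label{eq:rho}
      \rho([e,f])=e\cdot\rho(f)-f\cdot\rho(e)-(\alpha,\beta)\,e\wedge f
    \end{equation}
    for all $e$ and $f$, then both $(\cdot,\cdot)$ and $\rho$ are zero.
  \end{compactenum}
\end{lemma}

\begin{proof}
  For $j=1$, the cochains of weight zero in degrees $0$, $1$ and $2$
  have dimensions $\dim\ld$, $\dim\n$ and $\dim\n-\dim\ld$, by (ii).
  The first differential is injective, and by (i) its image is the
  kernel of the second.  The second is therefore onto, and all three
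  cohomology groups vanish.  For $j=3$, the claim is (iii).

  For $j=2$, we have $(\Lambda^2\h)_0=\Lambda^2\ld$.  The coboundary of
  $u\in\Lambda^2\ld$ is $e\mapsto(\alpha\hook u)\wedge e$.  This is
  non-zero for $u\ne0$, as the weights span $\ld^*$.  A one-cochain of
  weight zero has the form $\delta(e)=\varphi(e)\wedge e+\rho(e)$, with
  $\varphi(e)\in\ld$ and $\rho(e)\in\Lambda^2\n$.  Suppose
  $\delta([e,f])=e\cdot\delta(f)-f\cdot\delta(e)$.  The component in
  $\ld\wedge\n$ says that $e\mapsto\lambda(\varphi(e))e$ is a
  derivation for each $\lambda\in\ld^*$.  By (i) we then have
  $\varphi(e)=\Phi(\alpha)$ for a linear map $\Phi\colon\ld^*\to\ld$.
  The component in $\Lambda^2\n$ is \eqref{eq:rho}, with
  $(\alpha,\beta)=\alpha(\Phi\beta)+\beta(\Phi\alpha)$.  By (iv),
  $\rho=0$ and $\Phi$ is skew-symmetric, so $\delta$ is a coboundary.
\end{proof}

\subsection{A $(2,3)$-trivial group without uniqueness}

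\begin{theorem}
  \label{thm:nonunique}
  There is a twelve-dimensional $(2,3)$-trivial Lie algebra with a
  non-degenerate invariant symmetric form.  Every strong geometry whose
  symmetry group has this Lie algebra admits infinitely many
  multi-moment maps.
\end{theorem}

\begin{proof}
  Let $\n$ have basis $e_1,\dots,e_5$ and non-zero brackets
  \begin{equation*}
    [e_1,e_2]=e_3,\quad[e_1,e_3]=e_4,\quad[e_1,e_4]=[e_2,e_3]=e_5 .
  \end{equation*}
  Let $\ld=\bR A$ act by $[A,e_i]=ie_i$, and take $\theta=0$.  Then
  $\g=\h\ltimes\h^*$ has dimension twelve, and $B$ is non-degenerate.

  We check the conditions of Lemma~\ref{lem:checks}.  A diagonal
  derivation with eigenvalues $\lambda_i$ has
  $3\lambda_1+\lambda_2=\lambda_5=\lambda_1+2\lambda_2$.  So
  $\lambda_2=2\lambda_1$ and $\lambda_i=i\lambda_1$, giving (i).  The
  pairs in (ii) are $\{1,2\}$, $\{1,3\}$, $\{1,4\}$ and $\{2,3\}$.
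  Condition (iii) holds because $(\Lambda^3\h)_0=0$.

  For (iv), the symmetric form is $(i,j)=s\,ij$ for some $s\in\bR$.
  There is no element of $\Lambda^2\n$ of weight one or two, so
  $\rho(e_1)=0=\rho(e_2)$.  Applying \eqref{eq:rho} to the first three
  brackets gives
  \begin{equation*}
    \rho(e_3)=-2s\,e_1\wedge e_2,\quad
    \rho(e_4)=-5s\,e_1\wedge e_3,\quad
    \rho(e_5)=-9s\,e_1\wedge e_4,
  \end{equation*}
  whereas the last bracket gives $\rho(e_5)=-8s\,e_2\wedge e_3$.  So
  $s=0$ and $\rho=0$.

  All weights of $\n$ are positive, so $H^i(\n)_0=0$ for $i>0$.
  Lemma~\ref{lem:cohomology} now shows that $\g$ is $(2,3)$-trivial.
  The form $\gamma_B$ is non-zero and exact, so $\ker\kappa\ne0$, and
  the result follows from Theorem~\ref{thm:criterion}.
\end{proof}

Concretely, $\nu+t\,\omega|_{\Pg}$ is a multi-moment map for each
$t\in\bR$ whenever $\nu$ is.  This applies, for instance, to the free
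action of $G$ on the 2-plectic manifold $\Lambda^2T^*G$.

\subsection{An unobstructed solvable group with $b_3=1$}

Solvable algebras with non-zero Koszul map were constructed by
Cornulier \cite{Cornulier}.  To defeat the converse in
Proposition~\ref{prop:betti} we need more: the Koszul map has to be
surjective, and $b_2$ has to vanish.

\begin{theorem}
  \label{thm:exotic}
  There is a solvable Lie algebra of dimension $28$ with $b_1=1$,
  $b_2=0$ and $b_3=1$, such that every strong geometry whose symmetry
  group has this Lie algebra admits exactly one multi-moment map.
\end{theorem}

\begin{proof}
  Let $\ld^*$ have basis $\alpha_1,\alpha_2,\mu$, and put
  $\alpha_3=-\alpha_1-\alpha_2$.  Let $\mathfrak a$ be Abelian, with
  basis $x_1,x_2,x_3$ of weights $\alpha_1,\alpha_2,\alpha_3$.  Let $V$
  have basis $v_1,\dots,v_9$ of weights $\mu+a\alpha_1+b\alpha_2$,
  where $(a,b)$ is successively
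  \begin{equation*}
    (0,0),\ (1,0),\ (2,0),\ (3,1),\ (3,2),\ (3,3),\ (2,3),\ (1,2),\
    (0,1).
  \end{equation*}
  These are the lattice points on the boundary of a hexagon.  Put
  $x_iv_j=v_k$ if the weight of $v_k$ is that of $v_j$ plus $\alpha_i$,
  and $x_iv_j=0$ if there is no such $k$.  The non-zero products form a
  single cycle,
  \begin{equation}
    \label{eq:cycle}
    v_1\xrightarrow{x_1}v_2\xrightarrow{x_1}v_3\xleftarrow{x_3}
    v_4\xrightarrow{x_2}v_5\xrightarrow{x_2}v_6\xleftarrow{x_1}
    v_7\xrightarrow{x_3}v_8\xrightarrow{x_3}v_9\xleftarrow{x_2}v_1 .
  \end{equation}
  We have $x_ix_j=0$ on $V$ for $i\ne j$, so $V$ is an
  $\mathfrak a$-module, a band module of the kind studied in \cite{GP}.
  Take $\n=\mathfrak a\ltimes V$ and $\theta=x^1\wedge x^2\wedge x^3$.
  This form is closed on $\h$ because $\alpha_1+\alpha_2+\alpha_3=0$.
  We have $\dim\n=12$ and $\dim\h=15$, so $\dim\g=28$.

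  We again verify the conditions of Lemma~\ref{lem:checks}.  Let a
  diagonal derivation have eigenvalue $\lambda_i$ on $x_i$.  Going once
  round \eqref{eq:cycle} gives $\lambda_1+\lambda_2+\lambda_3=0$, and
  the derivation is determined by $\lambda_1$, $\lambda_2$ and its
  eigenvalue on $v_1$.  This proves (i).  The pairs in (ii) correspond
  to the nine arrows of \eqref{eq:cycle}.  For (iii), we have
  $(\Lambda^3\h)_0=\Lambda^3\ld+\bR\,x_1\wedge x_2\wedge x_3$.  The
  element $v_2$ maps the first summand injectively to
  $\Lambda^2\ld\wedge v_2$ and the second injectively to
  $\bR\,v_3\wedge x_2\wedge x_3$, so there are no invariants.

  For (iv), comparing weights shows that $\rho(x_i)=0$, and that
  $\rho(v)=\sum_jx_j\wedge R_jv$ for $v\in V$, where $R_j\colon V\to V$
  lowers weights by $\alpha_j$.  Equation \eqref{eq:rho} for the pair
  $(x_i,x_j)$ gives $(\alpha_i,\alpha_j)=0$ for $i\ne j$.  As the
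  $\alpha_i$ add to zero, the form vanishes on their span.  For the
  pairs $(x_i,v_j)$, the component of \eqref{eq:rho} in $x_i\wedge V$
  now reads
  \begin{equation*}
    R_ix_i-x_iR_i=-(\alpha_i,\mu)\operatorname{Id}_V .
  \end{equation*}
  Taking traces, we find that $(\alpha_i,\mu)=0$ and that $R_i$
  commutes with $x_i$.  Each $v_j$ may be written as $x_i^kw$, where
  $w$ is a basis vector outside the image of $x_i$.  Subtracting
  $\alpha_i$ from the weight of $w$ does not give a weight of $V$, so
  $R_iw=0$.  Hence $R_i=0$ and $\rho=0$.  Finally, \eqref{eq:rho} for
  the pair $(v_1,v_2)$ gives $(\mu,\mu)=0$.

  The only forms of weight zero and positive degree on $\n$ are the
  multiples of $\theta$.  By Lemma~\ref{lem:cohomology}, we have
  $b_1(\g)=1$ and $b_2(\g)=0$, and $[\theta]$ is a basis for $H^3(\g)$.
  Restricting \eqref{eq:class} to $\g$ gives $[\gamma_B]=-2[\theta]$,
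  so $\g$ is unobstructed.

  It remains to show that $\Car^3(\g)=\bR\gamma_B$.  The non-zero
  weight spaces of $\g$ are one-dimensional, spanned by the basis
  vectors $e$ of $\n$ and their duals $e^*\in\h^*$.  Let $B'$ be an
  invariant symmetric form on $\g$.  Invariance under $A$ shows that
  $B'$ pairs only opposite weights.  Put $t_e=B'(e,e^*)$.  For each
  arrow $[x,v]=w$ of \eqref{eq:cycle} we have $[v,w^*]=x^*$ and
  $[x,w^*]=-v^*$, so invariance gives $t_w=t_x=t_v$.  Thus all the
  $t_e$ have a common value $t$, and the kernel of $B'-tB$ contains
  every non-zero weight space.  This kernel is an ideal, so it also
  contains $[e,e^*]$, which is the weight of $e$ regarded as an element
  of $\ld^*\subset\h^*$.  These elements span $\ld^*$.  The kernel
  therefore contains $\lk\supset\g'$, and $\gamma_{B'}=t\gamma_B$.  By
  Lemma~\ref{lem:koszul}, $\kappa$ is an isomorphism, and
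  Theorem~\ref{thm:strong} completes the proof.
\end{proof}

\begin{remark}
  This algebra and the oscillator algebra of
  Example~\ref{ex:oscillator} are both solvable, with the same $b_1$,
  $b_2$ and $b_3$.  For one, multi-moment maps always exist and are
  unique; for the other, they may fail to exist and are never unique.
  So the Koszul map in Theorem~\ref{thm:strong} cannot be replaced by a
  condition on these Betti numbers, even for solvable groups.  We do
  not claim that the dimensions in Theorems~\ref{thm:nonunique}
  and~\ref{thm:exotic} are the smallest possible.
\end{remark}

\end{document}
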